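\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[Large arc-stabilisers from a local condition]{Large arc-stabilisers from a local condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poto\v{c}nik, Spiga and Verret proved that every transitive permutation group with two blocks of imprimitivity is the local group of an arc-transitive action on suitable Praeger--Xu graphs, with an explicit formula for the order of an arc-stabiliser. We give a short proof of this theorem, in which the acting group is defined by one local condition instead of by generators. The same method recovers their other lower bounds and a theorem of Mitrovi\'c and Verret.
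\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and simple, and permutations act on the right. Let $\Gamma$ be a connected graph and let $G\le\Aut(\Gamma)$ be transitive on its \emph{arcs}, that is, on the ordered pairs of adjacent vertices. The stabiliser $G_v$ of a vertex $v$ induces a permutation group on the neighbourhood $\Gamma(v)$, called the \emph{local group}. When this group is permutation isomorphic to $L$, the pair $(\Gamma,G)$ is \emph{locally-$L$}. We write $L_\omega$ for a point-stabiliser in $L$ and $L_{(A)}$ for the pointwise stabiliser of a set $A$.

By a theorem of Tutte~\cite{Tutte,Tutte2}, the order of an arc-stabiliser $G_{uv}$ is bounded when $L$ has degree $3$. For many other groups $L$ it is unbounded, and Poto\v{c}nik, Spiga and Verret~\cite{PSV} proposed to measure it against the order of the graph.

\begin{definition}
Given $f\colon\NN\to\RR$, a transitive group $L$ is \emph{$f$-graph-unrestrictive} if there are locally-$L$ pairs $(\Gamma,G)$, with $\Gamma$ of arbitrarily large order $n$, for which $|G_{uv}|\ge f(n)$. If one can take $f(n)=\alpha^n$ with $\alpha>1$, then $L$ has \emph{graph-type $\Exp$}.
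\end{definition}

Faster growth is impossible, by the following argument from~\cite[Theorem~5]{PSV}. As $\Gamma$ is connected, a non-trivial subgroup $H$ of $G_{uv}$ fixes some arc $(z,w)$ while moving a neighbour of $w$. The kernel of $H$ on $\Gamma(w)$ has index at most $|L_\omega|$ in $H$ and fixes at least two more vertices than $H$ does. Iterating gives $|G_{uv}|\le|L_\omega|^{(n-2)/2}$.

The principal construction of~\cite{PSV} is its Theorem~8, which concerns groups $L$ with two blocks and yields both exponential and polynomial lower bounds. The proof there specifies $G$ by generators, and it takes several pages of relations among them to find the order of $G$ and its local group. We know of no other proof. Mitrovi\'c and Verret~\cite{MV} extended the exponential bound to any number of blocks, using calculations of a similar kind, but their theorem gives neither the exact formula nor the polynomial bound.

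In Section~\ref{sec:two}, we prove~\cite[Theorem~8]{PSV} in full. We keep the graphs of~\cite{PSV} and the pairing of their fibres used there, but make two changes. First, each fibre is a copy of one of the two blocks themselves, so that the blocks never have to be identified with each other. Second, $G$ consists of \emph{all} the fibre-permuting automorphisms that act on each pair of fibres as an element of $L$. The local group is then contained in $L$ by definition, and no generators or relations are needed.

Defining a group by its local permutations is the idea behind the universal groups of Burger and Mozes~\cite[Section~3.2]{BM}. Conditions linking fibres at a fixed distance also appear in the description by Ding and Wu~\cite[Section~3]{DW} of the automorphism groups of generalised Praeger--Xu digraphs.

The remaining sections are independent of Section~\ref{sec:two} and apply the same method to the other constructions in~\cite{PSV}. Section~\ref{sec:many} covers wreath products, together with the theorem of~\cite{MV}. Section~\ref{sec:six} covers the subexponential bound in degree $6$. That bound has since been improved to an exponential one by Hujdurovi\'c, Poto\v{c}nik and Verret~\cite{HPV}, with the help of a computer; we do not reprove their result.

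\section{Local groups with two blocks of imprimitivity}
\label{sec:two}

In this section, we prove the main theorem. We begin by recalling the graphs of Praeger and Xu~\cite{PX}.

Let $r\ge3$ and let $F_i$, for $i\in\ZZ_r$, be disjoint sets of size $k$, called \emph{fibres}. Join every vertex of $F_i$ to every vertex of $F_{i+1}$, and call a path \emph{traversing} if it meets no fibre twice. For $1\le s\le r-1$, the vertices of $\C(k,r,s)$ are the traversing paths with $s$ vertices. Each traversing path with $s+1$ vertices gives an edge, joining the two paths obtained by deleting one of its ends. Thus the arcs of $\C(k,r,s)$ correspond to the directed traversing paths with $s+1$ vertices. The graph is connected and has order $rk^s$.

Let $\D_r$ be the dihedral group of maps $i\mapsto\pm i+j$ on $\ZZ_r$. The permutations of $\bigcup_iF_i$ that permute the fibres according to an element of $\D_r$ form the group $W=\Sym_k\wr\D_r$, which acts faithfully on $\C(k,r,s)$.

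\begin{theorem}[{\cite[Theorem~8]{PSV}}]
\label{thm:two}
Let $L$ be a transitive group on a set $\Omega$ of size $2k$, preserving a partition of $\Omega$ into two blocks $A$ and $B$. For all integers $\ell\ge1$ and $m\ge2$, the graph $\Gamma=\C(k,2\ell m,m-1)$ has a group of automorphisms $G$ such that $(\Gamma,G)$ is locally-$L$ and, for each arc $(u,v)$,
$$|G_{uv}|=|L_{(A)}|^{2m(\ell-1)}\,|L_\omega|^m.$$
\end{theorem}

\begin{proof}
Put $r=2\ell m$ and fix $\omega\in A$. For $i\in\ZZ_r$, let $X_i=A$ if $i$ is congruent modulo $2m$ to one of $0,\ldots,m-1$, and let $X_i=B$ otherwise. Thus $X_{i\pm m}=\Omega\setminus X_i$. Take $F_i=X_i\times\{i\}$ as the fibres. An element $g\in W$ then has the form
$$(x,i)\mapsto(x^{g_i},i^d),$$
where $d\in\D_r$ and each $g_i\colon X_i\to X_{i^d}$ is a bijection. If $i-j=\pm m$, then $i^d-j^d=\pm m$. Hence $g_i$ and $g_j$ have complementary domains and complementary images, and together they form a permutation $g_i\cup g_j$ of $\Omega$. Define
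$$G=\{g\in W\mid g_i\cup g_j\in L\text{ whenever }i-j=\pm m\}.$$
This is a subgroup of $W$, since $(gh)_i\cup(gh)_j=(g_i\cup g_j)(h_{i^d}\cup h_{j^d})$.

Elements of $G$ are easy to write down. Let $d\in\D_r$ and, for $m$ consecutive values of $i$, choose $a_i\in L$ mapping $X_i$ to $X_{i^d}$. Extend the sequence $(a_i)$ to $\ZZ_r$ with period $m$. Taking complements shows that $a_i$ maps $X_i$ to $X_{i^d}$ for every $i$. So
\begin{equation}
\label{eq:lift}
(x,i)\mapsto(x^{a_i},i^d)
\end{equation}
defines an element $g\in W$ with $g_i\cup g_{i+m}=a_i$, and therefore $g\in G$.

\smallskip
\emph{Arc-transitivity.} An arc of $\Gamma$ is a directed path through $m$ consecutive fibres. Given two arcs, choose $d$ taking the sequence of fibres of the first to that of the second. If $(x,i)$ is a vertex of the first path and $(y,i^d)$ is the corresponding vertex of the second, choose $a_i\in L$ with $x^{a_i}=y$. This $a_i$ maps the block $X_i$ to the block $X_{i^d}$, and (\ref{eq:lift}) takes the first arc to the second.

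\smallskip
\emph{The local group.} Let $v$ be the path $(\omega,1)\cdots(\omega,m-1)$. Its neighbours in $\Gamma$ correspond to its extensions by one vertex of $F_0\cup F_m$, and hence to the points of $A\cup B=\Omega$. An element $g\in G_v$ acts on them as $g_0\cup g_m$, which lies in $L$. Conversely, let $a\in L$. Let $d$ be the identity if $a$ preserves $A$, and the reflection $i\mapsto m-i$ otherwise. With $a_0=a$ and $a_1=\cdots=a_{m-1}=1$, the element (\ref{eq:lift}) fixes $v$ and induces $a$ on $\Gamma(v)$. Hence $(\Gamma,G)$ is locally-$L$.

\smallskip
\emph{The arc-stabiliser.} An element $g\in G$ fixes the arc $(\omega,0)\cdots(\omega,m-1)$ exactly when $d=1$ and $g_0,\ldots,g_{m-1}$ fix $\omega$. The conditions on the $g_i$ do not link different residue classes modulo $m$, so we count one class at a time. Fix $i\in\{0,\ldots,m-1\}$ and write $c_j=g_{i+jm}$. Then $c_0,\ldots,c_{2\ell-1}$ are permutations of $A$ and of $B$ alternately, subject to
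$$\omega^{c_0}=\omega\qquad\text{and}\qquad c_j\cup c_{j+1}\in L\quad(j\in\ZZ_{2\ell}).$$
There are $|L_\omega|$ choices for $c_0\cup c_1$. Once $c_j$ has been chosen, the elements of $L$ extending it form a coset of $L_{(A)}$ or of its conjugate $L_{(B)}$. So there are $|L_{(A)}|$ choices for each of $c_2,\ldots,c_{2\ell-1}$ in turn. The last condition holds automatically, because
$$c_0\cup c_{2\ell-1}=(c_0\cup c_1)(c_1\cup c_2)^{-1}(c_2\cup c_3)\cdots(c_{2\ell-2}\cup c_{2\ell-1}),$$
the product telescoping on each of $A$ and $B$. Each of the $m$ classes thus contributes a factor $|L_\omega|\,|L_{(A)}|^{2\ell-2}$, as required.
\end{proof}

The growth estimates follow as in~\cite{PSV}.

\begin{corollary}[{\cite[Corollary~9]{PSV}}]
A group $L$ as in Theorem~\ref{thm:two} is $f$-graph-unrestrictive for $f(n)=|L_{(A)}|^{n/k-4}|L_\omega|^2$, and so has graph-type $\Exp$ if $L_{(A)}\ne1$. If $L_\omega\neq1$, then $L$ is $n^\alpha$-graph-unrestrictive whenever $0<\alpha<\log|L_\omega|/\log k$.
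\end{corollary}

\begin{proof}
With $m=2$, the graph has order $n=4k\ell$ and $|G_{uv}|=f(n)$; let $\ell\to\infty$. With $\ell=1$, we have $n=2mk^{m-1}$ and $|G_{uv}|=|L_\omega|^m$. If $L_\omega\ne1$, then $k\ge2$ and $\log|G_{uv}|/\log n$ tends to $\log|L_\omega|/\log k$ as $m\to\infty$.
\end{proof}

\section{Local groups with any number of blocks}
\label{sec:many}

In this section, $L$ is a transitive group on $\Omega$ preserving a partition $\cB$ into at least two blocks of size $k$, and $T$ is the group induced by $L$ on $\cB$. We first adapt the definition of $G$ to this setting.

Let $\Delta$ be a bipartite graph, possibly disconnected, with parts $U_0$ and $U_1$. Suppose that each vertex $w$ has a \emph{label} $X_w\in\cB$, and that every block occurs exactly once as a label in each neighbourhood. Let $\Lambda$ be the graph whose vertex-set is the union of the \emph{fibres} $X_w\times\{w\}$, with $(x,w)$ adjacent to $(y,w')$ when $w$ is adjacent to $w'$. The first coordinate identifies each neighbourhood in $\Lambda$ with $\Omega$. For $g\in\Aut(\Lambda)$, the bijection $\Lambda(v)\to\Lambda(v^g)$ thereby becomes a permutation $g(v)$ of $\Omega$, and $(gh)(v)=g(v)h(v^g)$. Hence
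$$G=\{g\in\Aut(\Lambda)\mid g\text{ permutes the fibres and }g(v)\in L\text{ for all }v\}$$
is a group. We shall use two observations about it.

\begin{itemize}
\item[(i)] Let $h\in\Aut(\Delta)$ and $a_0,a_1\in L$ satisfy $X_{w^h}=X_w^{a_\varepsilon}$ for all $\varepsilon\in\{0,1\}$ and $w\in U_\varepsilon$. Then the \emph{lift} $g\colon(x,w)\mapsto(x^{a_\varepsilon},w^h)$ of $h$ lies in $G$. Indeed, $g(v)=a_{1-\varepsilon}$ when $v$ lies over $U_\varepsilon$.
\item[(ii)] If $G$ is transitive on the fibres and some $G_v$ induces all of $L$, then $G$ is arc-transitive with local group $L$. Indeed, $\Lambda(v)$ is then a $G_v$-orbit containing a fibre, so $G$ is vertex-transitive.
\end{itemize}

As in~\cite{PSV,MV}, the next proof takes $\Delta$ to be a cover of a complete bipartite graph and obtains the exponential factor by acting on each fibre separately.

\begin{theorem}
\label{thm:many}
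Let $B\in\cB$, let $T_B$ be its stabiliser in $T$ and let $E=L_{(\Omega\setminus B)}$. Then $L$ is $f$-graph-unrestrictive for $f(n)=|T_B|^2|E|^{n/k}/k^2$.
\end{theorem}

\begin{proof}
Let $p\ge2$ and let $Z$ be the additive group of $\cB\times\cB$ matrices over $\ZZ_p$, with standard basis $(e_{XY})$. Give $\Delta$ the vertex-set $\cB\times\{0,1\}\times Z$, join $(X,0,z)$ to $(Y,1,z+e_{XY})$, and use the first coordinate as the label.

The translations of $Z$ and the map $(X,\varepsilon,z)\mapsto(X,1-\varepsilon,-z^{\top})$ give label-preserving automorphisms of $\Delta$. Each pair $(a_0,a_1)\in L\times L$ gives an automorphism $(X,\varepsilon,z)\mapsto(X^{a_\varepsilon},\varepsilon,z')$, where $z\mapsto z'$ is the linear map sending $e_{XY}$ to $e_{X^{a_0}Y^{a_1}}$. All of these lift by (i), so $G$ is transitive on the fibres. If $v$ lies over $(B,0,0)$, then the lift given by $(1,a)$ fixes $v$ and induces $a$. Thus (ii) applies.

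Let $\Gamma$ be the component of $\Lambda$ containing $v$, and let $H$ be the group induced on $\Gamma$ by its stabiliser in $G$. Then $(\Gamma,H)$ is locally-$L$. For a block $C\ne B$, a walk of length four from $(B,0,z)$ adds $e_{BB}-e_{CB}+e_{CC}-e_{BC}$ to $z$. Hence $\Gamma$ has order $n\ge p$.

Let $S\le H$ be the stabiliser of each of the two adjacent fibres over $(B,0,0)$ and $(B,1,e_{BB})$. The pairs $(a_0,a_1)$ whose entries preserve $B$ show that $S$ induces at least $|T_B|^2$ permutations on the set of fibres of $\Gamma$. Moreover, $S$ contains the conjugate $L_{(\Omega\setminus X_w)}$ of $E$ acting on the fibre over $w$ alone, for each of the $n/k$ fibres. So $|S|\ge|T_B|^2|E|^{n/k}$, and the stabiliser of an arc between the two fibres has index at most $k^2$ in $S$. Now let $p\to\infty$.
\end{proof}

\noindent\textbf{Remark.}
If $L=R\wr T$ in its imprimitive action, then $E\cong R$ and Theorem~\ref{thm:many} is~\cite[Theorem~7]{PSV}, with the same function $f$. In general, it shows that $L$ has graph-type $\Exp$ whenever $E\ne1$, which is~\cite[Theorem~1.1]{MV}.

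\section{Five imprimitive groups of degree $6$}
\label{sec:six}

In this section, $L$ is an imprimitive transitive group of degree $6$ with no block of size $3$. According to the tables in~\cite{CHM}, there are five such groups. Each has three blocks $B_j$ ($j\in\ZZ_3$) of size $2$ and contains the three \emph{double swaps}, which interchange the points within two of the blocks and fix the third block pointwise.

The proof in~\cite{PSV} relies on cubic graphs of large nullity over $\FF_2$ taken from~\cite{null}. We use the same idea and the same parameters, but check the nullity directly. The group $G$ of Section~\ref{sec:many} then handles all five groups at once.

\begin{theorem}[{\cite[Theorem~10]{PSV}}]
The group $L$ is $f$-graph-unrestrictive for $f(n)=4^{\sqrt{n/3}-1}$.
\end{theorem}

\begin{proof}
Let $q$ be a power of $2$, let $\zeta$ be a primitive cube root of unity and let $\theta=1-\zeta$, so that $\theta^2=-3\zeta$. Let $U_0$ and $U_1$ be the sets of elements of $\ZZ[\zeta]/(3q)$ congruent modulo $\theta$ to $1$ and to $-1$, respectively. Joining $z\in U_0$ to $z+1$, $z+\zeta$ and $z+\zeta^2$ gives a connected cubic graph $\Delta$ of order $6q^2$. Label a vertex by $B_j$ if it is congruent to $\pm\zeta^j$ modulo $3$. The neighbours of a vertex lie in one part and are distinct modulo $3$, so their labels are distinct. We thus obtain $\Lambda$ and $G$ as in Section~\ref{sec:many}, and $\Lambda$ is connected of order $n=12q^2$.

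Since $\zeta^j+\theta\equiv\zeta^{j-1}\pmod3$, translations by multiples of $\theta$ shift the labels cyclically on each part. Negation preserves the labels and interchanges the parts. These maps lift by (i), so $G$ is transitive on the fibres.

The rotation $z\mapsto\zeta z+\theta$ and complex conjugation both fix the vertex $1$. The rotation preserves the labels on $U_0$ and permutes those on $U_1$ in a $3$-cycle. Conjugation acts as $B_j\mapsto B_{-j}$ on both parts. Given $a\in L$, some product $h$ of these maps therefore permutes the labels on $U_1$ as $a$ does, and permutes those on $U_0$ as some $a_0\in L$ preserving $B_0$ does. Multiplying by a double swap if necessary, we may assume that $a_0$ fixes $B_0$ pointwise. The lift of $h$ given by $(a_0,a)$ fixes each vertex over $1$ and induces $a$ on its neighbourhood. By (ii), $(\Lambda,G)$ is locally-$L$.

Let $M$ be the space of $\FF_2$-valued functions on the vertices of $\Delta$ that sum to zero on every neighbourhood. For $\mu\in M$, interchange the two points of each fibre over the support of $\mu$. This induces the identity or a double swap on every neighbourhood, so it embeds $M$ in $G$. Hence $|G_{uv}|\ge|M|/4$, and it remains to show that $\dim M\ge4q$.

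Write the translation group $P=(\theta)/(3q)$ multiplicatively. It is the abelian group generated by the translations $\xi$ and $\eta$ by $\zeta-1$ and $\zeta^2-1$, subject to $(\xi\eta)^q=(\xi^2\eta^{-1})^q=1$. Identify $U_0$ and $U_1$ with $P$ using the base points $1$ and $2$. The adjacency map $\FF_2^{U_0}\to\FF_2^{U_1}$ then becomes multiplication by $1+\xi+\eta$ in $\FF_2[P]$. In the algebra $Q=\FF_2[t]/(t^{2q}+t^q+1)$, we have $t^{3q}=1$ and $(1+t)^q=t^{2q}$. So $\xi\mapsto t$, $\eta\mapsto1+t$ defines an epimorphism $\FF_2[P]\to Q$ that kills $1+\xi+\eta$. The cokernel of the adjacency map, and hence also its kernel, thus has dimension at least $2q$. By symmetry, the same holds with the parts interchanged. Therefore $\dim M\ge4q$ and $|G_{uv}|\ge4^{2q-1}=f(n)$.
\end{proof}

\end{document}
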